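\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\Sk}{\mathcal S}
\newcommand{\NN}{\mathcal N}
\newcommand{\df}{\mathrm{df}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{The cost of selecting the rank in multivariate regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the choice of the rank in Gaussian multivariate regression, for an arbitrary design and an unknown noise variance $\sigma^2$. Let $R^*$ be the expected loss of the reduced rank estimator whose rank is chosen in hindsight. We give an explicit criterion whose risk exceeds $R^*$ by at most a multiple of $\sigma\sqrt{R^*}$ times a logarithm, plus $\sigma^2$, plus a term due to the estimation of the variance. This refines Giraud's oracle inequality into one with leading constant one and a nearly optimal remainder. We prove that no selection rule can improve the square root or the order of the variance term. We also prove that the logarithm cannot be removed altogether: for $n\times n$ matrices, the minimax regret lies between $\sigma^2n\log\log n$ and $\sigma^2n\log n$, up to constants.
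\end{abstract}
\maketitle

\section{Introduction}
Bunea, She and Wegkamp~\cite{BSW} and Giraud~\cite{Giraud} have investigated rank selection in the model
$$Y=XA+\sigma E,$$
where $Y$ is $m\times n$, the design $X$ is $m\times p$ with rank $q\ge1$, and the entries of $E$ are independent standard Gaussian variables. Set $N=\max(n,q)$ and $D=\min(n,q)$. For $0\le r\le D$, let $\widehat A_r$ be the least squares estimator of rank at most $r$, and put
$$L(r)=\|X\widehat A_r-XA\|^2,\qquad b_r^2=\sum_{k>r}\sigma_k(XA)^2 .$$

The main theorem of~\cite{Giraud} (Theorem~2 there) treats an unknown variance under any design, including the case $q=m$. Let $\Sk(r)$ be the expected Ky-Fan $(2,r)$-norm of a standard Gaussian $q\times n$ matrix, with $\Sk(0)=0$, and fix $K>1$. The risk of Giraud's estimator is bounded by an unspecified constant $c(K)$ times a quantity which is at least $W/2+\sigma^2$, where
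\begin{equation}\label{W}
W=\min_{r\,:\,K\Sk(r)^2<nm}\ \frac{b_r^2+rN\sigma^2}{1-K\Sk(r)^2/(nm)} .
\end{equation}
Such a bound gives the rate of estimation. It does not tell how much is lost by having to choose the rank.

To measure this loss, we compare with the best rank for the data at hand. We set
$$R^*=\E\Big[\min_{0\le r\le D}L(r)\Big],\qquad \ell^*=\log\Big(2+\frac{R^*}{N\sigma^2}\Big).$$
Since $R^*\le\E[L(D)]=nq\sigma^2$, we have $\ell^*\le\log(2+D)$. Our main result is an explicit choice $\hat r$, which does not use $\sigma$, such that for all $X$, $A$ and $\sigma$
$$\E[L(\hat r)]\le R^*+C_K\Big(\sigma\sqrt{R^*}\,\ell^*+\sigma^2+\frac{R^*+\sigma^2}{nm\sigma^2}\,W\Big).$$
The right-hand side is always at most $C_K(W+\sigma^2)$. It is equivalent to $R^*$ as soon as $\sigma^2\ll R^*\ll nm\sigma^2$.

The finite sample oracle inequalities of~\cite{BSW,Giraud} and of Bing and Wegkamp~\cite{BW} have a leading constant larger than one, or a remainder of the same order as $R^*$. Asymptotically optimal truncation rules were found by Gavish and Donoho~\cite{GD} and by Donoho, Gavish and Romanov~\cite{DGR}, for signals of fixed rank. Stein's unbiased risk estimate for $X\widehat A_r$ was computed by Mukherjee {\it et al.}~\cite{Muk} and justified by Hansen~\cite{Hansen}. It is used for choosing the rank in~\cite{Muk,YWY}, without an oracle inequality. For ordered linear smoothers, Kneip~\cite{Kneip} showed that the cost of selection is of order $\sigma\sqrt{R^*}+\sigma^2$. Bellec and Zhang~\cite{BZ} obtained oracle inequalities with leading constant one for Lipschitz estimators. Neither result applies to $X\widehat A_r$, which is a discontinuous function of $Y$.

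Section~2 describes the loss and defines our penalty. Sections~3 and~4 deal with a known and an unknown variance, each with its lower bounds. Section~5 contains some comments, and Section~6 the proofs.

\subsection*{What is new here?}
We determine the cost of rank selection up to a logarithm, with no assumption on the rank, the singular values or the dimensions. We also show that the exact analogue of Kneip's inequality fails for every selection rule.

Our proofs adapt several known ideas. Lemma~\ref{change} is a change of variables on the spectrum, a standard device for log-gases~\cite{Joh}. Lemma~\ref{crowd} combines the argument by minors of Erd\H os, Schlein and Yau~\cite{ESY} with determinants, as in the Minami-type bounds of Aizenman {\it et al.}~\cite{APSSS}; see also Nguyen~\cite{Nguyen}. The role of Chebyshev polynomials in Section~\ref{prooflow} is classical~\cite{Joh}. Our variance estimator is, up to normalization, the minimal value of the criterion of~\cite{Giraud}; ratios of the same form are used in~\cite{BW}.

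\subsection*{Notations}
We write $\|\cdot\|$ and $\ip\cdot\cdot$ for the Hilbert-Schmidt norm and scalar product, and $\|\cdot\|_\op$ for the operator norm. The singular values of a matrix $M$ are $\sigma_1(M)\ge\sigma_2(M)\ge\dots$, its truncated singular value decomposition of rank $r$ is $M_r$, and $\|M\|_{(2,r)}=\|M_r\|$. The letters $c,C$ denote positive numerical constants, which may change from line to line, and $c_K,C_K$ depend only on $K$.

\section{A few facts on the loss and the degrees of freedom}
\subsection{The loss}
Let $P$ be the orthogonal projector onto the range of $X$. We express $PY$, $XA$ and $PE$ in an orthonormal basis of this range, and transpose if $q>n$. This gives $D\times N$ matrices
$$Z=M+\sigma G,$$
where $G$ is standard Gaussian. We write $Z=\sum_k y_ku_kv_k^*$ with $y_1>\dots>y_D>0$ almost surely, and set $y_{D+1}=0$. By~\cite[Lemma~2]{Giraud}, the matrix $X\widehat A_r$ corresponds to $Z_r$. Hence $\|Y-X\widehat A_r\|^2=\|Y\|^2-\|Z_r\|^2$. With $\xi_k=u_k^*Mv_k$ and $g_k=u_k^*Gv_k$, we have
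\begin{equation}\label{loss}
L(r)-L(0)=2\sigma\ip G{Z_r}-\|Z_r\|^2=\sum_{k\le r}y_k(y_k-2\xi_k)=\sum_{k\le r}y_k(2\sigma g_k-y_k).
\end{equation}

We use the following bounds from~\cite{DS}. For a standard Gaussian $a\times b$ matrix with $a\le b$, each of the inequalities
\begin{equation}\label{DS}
\sigma_1\le\sqrt b+\sqrt a+x,\qquad \sigma_a\ge\sqrt b-\sqrt a-x
\end{equation}
fails with probability at most $e^{-x^2/2}$. We also have $2rN/\pi\le\Sk(r)^2\le4rN$. The upper bound is in~\cite[Lemma~1]{Giraud}, and the lower one follows from $\|G_r\|^2\ge r\|G\|^2/D$.

Let $\Pi_r$ be the projector onto the first $r$ left singular vectors of $M$, and define
\begin{gather*}
B=\min_r\,(b_r^2+rN\sigma^2)=\sum_k\min(\sigma_k(M)^2,N\sigma^2),\\
\Omega_0=\big\{\|G\|_\op\le\tfrac52\sqrt N\ \text{ and }\ \|\Pi_rG\|^2\ge rN/2\text{ for all }r\le D\big\}.
\end{gather*}

\begin{lemma}\label{size}
We have $\p(\Omega_0^c)\le Ce^{-cN}$. On $\Omega_0$, for all $r$,
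$$c\,(b_r^2+rN\sigma^2)\le L(r)\le C(b_r^2+rN\sigma^2).$$
Moreover $R^*\le CB$ and $B\le C(R^*+\sigma^2)$.
\end{lemma}
\begin{proof}
The probability bound follows from~\eqref{DS} and the lower tail of the $\chi^2$ distribution. Take $\sigma=1$. Expanding $\|Z-Z_r\|^2\le\|Z-\Pi_rZ\|^2$ gives
$$\|\Pi_rG\|^2+L(r)-b_r^2\le2\ip G{Z_r-M_r}\le2\sqrt{2r}\,\|G\|_\op\big(\sqrt{L(r)}+b_r\big).$$
Thus $\sqrt{L(r)}\le b_r+2\sqrt{2r}\|G\|_\op$, which proves the upper bounds on $L(r)$ and $R^*$. Since $L(r)\ge b_r^2$, the same display gives $L(r)\ge rN/800$ on $\Omega_0$. Finally $R^*\ge cB\,\p(\Omega_0)$, and $B\le N^2$ takes care of bounded $N$.
\end{proof}

\subsection{Corrected degrees of freedom}
For $k<l$, put $a_{kl}=y_k/(y_k-y_l)$. The unbiased estimate of $\E\ip G{Z_r}/\sigma$ given in~\cite{Muk,Hansen} is
$$\mathrm{div}(r)=r(N-D+r)+\sum_{k\le r<l}\Big(\frac{y_k}{y_k+y_l}+a_{kl}\Big).$$
It blows up when $y_r$ is close to $y_{r+1}$. We replace it by an upper confidence bound in which the terms $a_{kl}$ are capped. Let
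$$\psi(x)=\min(x,\tfrac12)+4\min(x,\tfrac12)^2,\qquad t_j=\sqrt{jN},$$
and for $1\le r\le j\le D$ let
$$\df(r,j)=r(N-D+r)+\sum_{k\le r<l}\Big(\frac{y_k}{y_k+y_l}+t_j\,\psi\Big(\frac{a_{kl}}{t_j}\Big)\Big)+4t_j\log j .$$
We set $\df(0)=0$ and $\df(r)=\min_{r\le j\le D}\df(r,j)$. Given a value $\hat\sigma\ge0$, we select $\hat r$ by minimizing
\begin{equation}\label{crit}
\mathrm{Crit}(r)=\|Y-X\widehat A_r\|^2+2\hat\sigma^2\df(r)\quad\text{over }\big\{0\le r\le D:\ y_{r+1}\le8\hat\sigma\sqrt N\big\}.
\end{equation}
The constraint only says that singular values far above the noise level are always kept.

\section{The case of known variance}
\begin{theorem}\label{known}
Let $\hat r$ minimize~\eqref{crit} with $\hat\sigma=\sigma$. Then, for all $X$ and $A$,
\begin{equation}\label{oracle1}
\E[L(\hat r)]\le R^*+C\big(\sigma\sqrt{R^*}\,\ell^*+\sigma^2\big).
\end{equation}
\end{theorem}

The factor $\ell^*$ is bounded when $XA$ has bounded rank, or when $D$ is bounded. One may hope that it can always be dropped, as for ordered linear smoothers. The next proposition shows that this is impossible. It holds even for the regret with respect to the best deterministic rank,
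$$\Reg(\tilde r)=\E[L(\tilde r)]-\min_r\E[L(r)]\ \le\ \E[L(\tilde r)]-R^* .$$

\begin{proposition}\label{low}
Let $\tilde r$ be any selection rule, possibly depending on $\sigma$.
\begin{enumerate}
\item[(i)] For all $n$ and $X$, we have $\sup_A\Reg(\tilde r)\ge c\,\sigma^2\sqrt{nq}$.
\item[(ii)] If $q=n\ge C$, we have $\sup_A\Reg(\tilde r)\ge c\,\sigma^2n\log\log n$.
\end{enumerate}
\end{proposition}

Recall that $R^*\le nq\sigma^2$. By (i), the exponent $1/2$ in~\eqref{oracle1} is optimal, and the minimax regret is $\sigma^2\sqrt{nq}$ up to a factor $\log(2+D)$. By (ii), no rule satisfies~\eqref{oracle1} with $\ell^*$ replaced by a constant, or by $o(\log\ell^*)$.

\section{The case of unknown variance}
We fix $K>1$, for instance $K=2$, and estimate the variance by
\begin{equation}\label{sighat}
\hat\sigma^2=\min_{r\,:\,K\Sk(r)^2<nm}\ \frac{\|Y-X\widehat A_r\|^2}{nm-K\Sk(r)^2}.
\end{equation}
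Our main result is the following.

\begin{theorem}\label{main}
Let $\hat r$ minimize~\eqref{crit} with $\hat\sigma$ given by~\eqref{sighat}, and let $W$ be given by~\eqref{W}. Then, for all $X$, $A$ and $\sigma>0$,
\begin{equation}\label{oracle2}
\E[L(\hat r)]\le R^*+C_K\Big(\sigma\sqrt{R^*}\,\ell^*+\sigma^2+\frac{R^*+\sigma^2}{nm\sigma^2}\,W\Big).
\end{equation}
\end{theorem}

We compare this with Theorem~2 of~\cite{Giraud}. Since $R^*\le CB\le CW$ and $R^*\le nm\sigma^2$, the bound~\eqref{oracle2} implies a bound $C_K(W+\sigma^2)$ in every case. But $W$ now appears only in the remainder, and the oracle ranges over all ranks.

If $B\le nm\sigma^2/(8K)$, the rank attaining $B$ satisfies $K\Sk(r)^2\le nm/2$, so $W\le2B\le C(R^*+\sigma^2)$. Therefore, uniformly in $X$, $A$ and $\sigma$,
$$\frac{\E[L(\hat r)]}{R^*}\to1\qquad\text{when}\quad\frac{R^*}{\sigma^2}\to\infty\quad\text{and}\quad\frac{R^*}{nm\sigma^2}\to0 .$$

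Theorems~\ref{known} and~\ref{main} both follow from a bound valid for any variance estimator.

\begin{proposition}\label{plug}
There is a numerical constant $c_0\in(0,1/2]$ with the following property. Let $\hat\sigma\ge0$ be any function of $Y$, and let $\delta^2=\E[(\hat\sigma^2/\sigma^2-1)^2]$. Then any minimizer $\hat r$ of~\eqref{crit} satisfies
$$\E[L(\hat r)]\le R^*+C\Big(\sigma\sqrt{R^*}\,\ell^*+\sigma^2+\delta(R^*+\sigma^2)+nq\sigma^2\,\p\big(\hat\sigma^2<(1-c_0)\sigma^2\big)\Big).$$
\end{proposition}

When $q<m$, we can use the residual variance, as in~\cite{BSW}. It has $\delta^2=2/(n(m-q))$, and the lower tail of the $\chi^2$ distribution gives the next result.

\begin{corollary}
Assume $q<m$ and take $\hat\sigma^2=\|Y-PY\|^2/(n(m-q))$. Then
$$\E[L(\hat r)]\le R^*+C\Big(\sigma\sqrt{R^*}\,\ell^*+\sigma^2+\frac{R^*}{\sqrt{n(m-q)}}+nq\sigma^2e^{-cn(m-q)}\Big).$$
In particular, if $m\ge2q$, then~\eqref{oracle1} holds for all $A$ without knowledge of $\sigma$.
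\end{corollary}

When $q=m$, the last term of~\eqref{oracle2} cannot be avoided.

\begin{proposition}\label{lowvar}
Fix integers $m$ and $d$ with $1\le d\le m/2$, and let $X=I_m$. For any sequence of rules $\tilde r$ that do not depend on $\sigma$,
$$\liminf_{n\to\infty}\ \sup_{(A,\sigma)\,:\,\|A\|^2\le4dn\sigma^2}\ \frac{\Reg(\tilde r)}{n\sigma^2}\ge\frac{d^2}{2m}.$$
\end{proposition}

On this class, $R^*$ and $W$ are at most $\|A\|^2$. So~\eqref{oracle2} gives the matching upper bound $C_Kd^2/m$. Taking $d$ proportional to $m$ shows that the leading constant one is out of reach, in general, when $R^*$ is of order $nm\sigma^2$.

\section{Comments}
\subsection{Principal components}
For $X=I_m$, the estimator $\widehat A_r$ is the projection of $Y$ on its first $r$ principal components. Theorem~\ref{main} then selects a number of components whose risk is equivalent to $R^*$ whenever $\sigma^2\ll R^*\ll nm\sigma^2$. No spectral gap is needed, and the number of components may grow.

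\subsection{What remains open}
We have not closed the gap between $\log\log n$ in Proposition~\ref{low} and $\log n$ in Theorem~\ref{known}. Our proofs use the Gaussian density in an essential way, so they do not cover the sub-Gaussian errors discussed in~\cite{Giraud}. The numerical constants have not been optimized, and we make no claim about small sample performance.

\section{Proofs of the main results}
In Sections~\ref{secchange}--\ref{secmain} we take $\sigma=1$. After a change of orthonormal bases, $M$ is diagonal with nonincreasing nonnegative entries. In Sections~\ref{secchange}--\ref{secspacing} we assume $N\ge16$, so that $t_j\ge4$. We set $\Lambda=24\sqrt N$.

\subsection{A change of variables}\label{secchange}
To a map $Z\mapsto\sum_kf_k(y_k)u_kv_k^*$ we associate the following list of numbers, where $f_k$ stands for $f_k(y_k)$:
\begin{equation}\label{list}
f_k'(y_k);\qquad \frac{f_k}{y_k}\ \ (N-D\text{ times});\qquad \frac{f_k-f_l}{y_k-y_l}\ \text{ and }\ \frac{f_k+f_l}{y_k+y_l}\ \ (k<l).
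\end{equation}
Their sum is the divergence of the map. For $Z\mapsto Z_r$ it equals $\mathrm{div}(r)$.

Fix $r\ge1$. Let $F$ be the map with $f_k(y)=\min(y,\Lambda)\one_{k\le r}$, and let $(\nu_i)$ be its list. The $\nu_i$ are nonnegative, and at most $r(N+D-r)\le2rN$ of them are nonzero. All of them are at most $1$, except possibly the numbers $f_k/(y_k-y_l)$ with $k\le r<l$.

\begin{lemma}\label{change}
For $t\ge4$, the variables
\begin{align*}
\mathcal E^+&=\exp\Big(\frac{\ip GF}t-\frac{\|F\|^2}{t^2}-\sum_i\psi(\nu_i/t)\Big),\\
\mathcal E^-&=\exp\Big(-\frac{\ip GF}t-\frac{\|F\|^2}{t^2}+\sum_i\log(1+\nu_i/t)\Big)
\end{align*}
satisfy $\E[\mathcal E^+]\le4$ and $\E[\mathcal E^-]\le1$.
\end{lemma}
\begin{proof}
In the coordinates $Z=U\mathrm{diag}(y)V^*$, Lebesgue measure is proportional to $\mathcal D(y)\,dy\,dU\,dV$, where $dU$ and $dV$ are the invariant measures and
$$\mathcal D(y)=\prod_ky_k^{N-D}\prod_{k<l}|y_k^2-y_l^2| .$$
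Here $y$ ranges over the chamber $y_1>\dots>y_D>0$. By invariance of $dU\,dV$ under permutations of the columns, we may equally use the chamber of any other ordering.

For $|\theta|\le1/2$, consider the injective map $T:y\mapsto(y_k+\theta f_k(y_k))_k$. We have
$$\frac{\mathcal D(Ty)}{\mathcal D(y)}\,|\det\nabla T(y)|=\prod_i|1+\theta\nu_i| .$$
The density of $Z$ at $Z+\theta F$, divided by its value at $Z$, is $\exp(-\theta\ip GF-\theta^2\|F\|^2/2)$. If $\theta>0$, then $T$ maps the ordered chamber into itself. Changing variables with $\theta=1/t$ gives $\E[\mathcal E^-]\le1$.

If $\theta<0$, the ordering of $Ty$ is a shuffle of $\{1,\dots,r\}$ and $\{r+1,\dots,D\}$. Its number of inversions is $\iota=\#\{i:\theta\nu_i<-1\}$. The number of shuffles with $\iota$ inversions is at most the number of partitions of $\iota$, and each chamber carries total probability one. Hence
\begin{equation}\label{shuffle}
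\E\Big[2^{-\iota}\prod_i|1+\theta\nu_i|\ e^{-\theta\ip GF-\theta^2\|F\|^2/2}\Big]\le\prod_{j\ge1}\frac1{1-2^{-j}}\le4 .
\end{equation}
Take $\theta=-\tau/t$ with $\tau$ uniform on $[0,2]$, and average the exponent over $\tau$ by Jensen's inequality. We obtain $\E[\mathcal E^+]\le4$, provided that $\psi$ dominates
$$\psi_0(x)=\frac12\int_0^2\big(-\log|1-\tau x|+\one_{\tau x>1}\log2\big)\,d\tau .$$
For $x\le1/2$, we have $\psi_0(x)=\sum_{i\ge1}(2x)^i/(i(i+1))\le x+2x^2\le\psi(x)$. For $x=(1+a)/2$ with $a>0$, we have $\psi_0(x)=1+a\log(2/a)/(1+a)$. This is at most $3/2=\psi(x)$, because $a\log(2/a)\le1/2+a(\log4-1)$.
\end{proof}

\subsection{Accuracy of the penalty}
Write $\mathcal E^\pm_{r,j}$ for the variables of Lemma~\ref{change} with $t=t_j$, and set
$$\zeta=1+\sum_{1\le r\le j\le D}j^{-3}(\mathcal E^+_{r,j}+\mathcal E^-_{r,j}),\qquad\text{so that}\quad\E[\zeta]\le10 .$$
Let $\Theta$ be the sum of the list~\eqref{list} for $f_k(y)=(y-\Lambda)_+$, and let $\Theta'=\sum_k(y_k-\Lambda)_+g_k$. These two variables do not depend on $r$. Define
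$$\varepsilon(r)=\ip G{Z_r}-\df(r)-\Theta'+\Theta,\qquad Q_j(r)=\sum_{k\le r<l}\min\big(1,a_{kl}^2/t_j^2\big).$$

\begin{lemma}\label{ucb}
The following hold for every $r$ such that $y_{r+1}\le\Lambda/2$.
\begin{enumerate}
\item[(a)] $\varepsilon(r)\le C\sqrt{N\zeta}$.
\item[(b)] $-\varepsilon(r)\le Ct_j\big(\log(2j)+\log\zeta+Q_j(r)\big)$ for $\max(r,1)\le j\le D$.
\item[(c)] $0\le\df(r)\le CrN$ on $\Omega_0\cap\{\zeta\le e^{\sqrt N}\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $r=0$, then $\varepsilon(0)=\df(0)=0$. Let $1\le r\le j$ and $t=t_j$. As $y_{r+1}\le\Lambda$, linearity gives
$$\ip GF=\ip G{Z_r}-\Theta',\qquad\sum_i\nu_i=\mathrm{div}(r)-\Theta,\qquad0\le\Theta\le2rN .$$
The numbers $a_{kl}$ with $k\le r<l$ and $y_k\le\Lambda$ belong to the list $(\nu_i)$. The other $a_{kl}$ with $k\le r<l$, and the other $\nu_i$, lie in $[0,2]$, because $y_{r+1}\le\Lambda/2$. At most $3rN\le3t^2$ of these are nonzero, and $|t\psi(a/t)-a|\le16/t$ for $a\in[0,2]$. Therefore
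\begin{equation}\label{compare}
\Big|\df(r,j)-4t\log j-\Theta-t\sum_i\psi(\nu_i/t)\Big|\le Ct,\qquad\sum_i\min(1,\nu_i^2/t^2)\le Q_j(r)+C .
\end{equation}
We also have $\|F\|^2\le r\Lambda^2\le Ct^2$ and $\mathcal E^\pm_{r,j}\le j^3\zeta$. With $\lambda=C+3\log j+\log\zeta$, this gives
\begin{equation}\label{twosided}
t\sum_i\log(1+\nu_i/t)-t\lambda\ \le\ \ip GF\ \le\ t\sum_i\psi(\nu_i/t)+t\lambda .
\end{equation}
For the index $j$ attaining $\df(r)$, the right inequality and~\eqref{compare} yield
$$\varepsilon(r)\le\sqrt{jN}\log(e^C\zeta/j)\le C\sqrt{N\zeta}.$$
This is (a). Part (b) follows from $\df(r)\le\df(r,j)$, the left inequality, \eqref{compare} and the bound $\psi(x)\le\log(1+x)+5\min(1,x^2)$. For (c), take $j=r$ in the left inequality, and use $\psi(x)\le C\log(1+x)$ and $\ip GF\le r\Lambda\|G\|_\op\le CrN$.
\end{proof}

\subsection{An overcrowding estimate}
For $S\subset\{1,\dots,D\}$, let $Z_S$ be made of the rows of $Z$ indexed by $S$, and let $Z'$ be made of the other rows. Denote by $(y_j',u_j',v_j')$ the singular triples of $Z'$. By interlacing, $y_{j+|S|}\le y_j'\le y_j$. Split $u_k$ into $u_{k,S}$ and $u_{k,S^c}$. The relations $Z^*u_k=y_kv_k$ and $Z'v_k=y_ku_{k,S^c}$ give
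\begin{gather*}
\ip{Z_Sv_j'}{u_{k,S}}=y_k\ip{v_j'}{v_k}-y_j'\ip{u_j'}{u_{k,S^c}},\\
0=y_k\ip{u_j'}{u_{k,S^c}}-y_j'\ip{v_j'}{v_k}.
\end{gather*}
Adding them, we get
\begin{equation}\label{minor}
\ip{Z_Sv_j'}{u_{k,S}}=(y_k-y_j')\,O_{jk},\qquad O_{jk}=\ip{v_j'}{v_k}+\ip{u_j'}{u_{k,S^c}},
\end{equation}
and the matrix $O$ satisfies $\|O\|_\op\le2$.

Fix $1\le d\le D$. For an interval $I$, set
$$\NN(I)=\#\{k\le D:y_k\in I\},\qquad w(I)=\sum_{k\le D:\,y_k\in I}\|\Pi_du_k\|^2 .$$

\begin{lemma}\label{crowd}
Let $c_1\in(0,1]$, let $x\ge1$, and let $I$ be a deterministic interval of length $\eta$. With probability at least $1-Ce^{-x}$, either $w(I)<c_1$ or
$$w(I)\,\NN(I)\le C(d\eta^2+x).$$
Here $C$ depends only on $c_1$.
\end{lemma}
\begin{proof}
Let $U_S$ be the matrix with columns $u_{k,S}$, for $y_k\in I$, and put
$$e_s=\sum_{S\subset\{1,\dots,d\},\ |S|=s}\det(U_SU_S^*).$$
This is the $s$-th elementary symmetric function of $d$ numbers in $[0,1]$ whose sum is $w=w(I)$. In particular $(i+1)e_{i+1}\ge(w-i)e_i$, so $e_s\ge1$ when $s\le w$.

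We may assume $\NN(I)\ge8$ and $w\ge c_1$. Then $s=\max(1,\lfloor w/4\rfloor)$ satisfies $e_s\ge c_1$, $w\le8s$ and $s\le\NN(I)/4$. We claim that for deterministic integers $J\ge8$ and $1\le s\le\min(d,J/4)$,
\begin{equation}\label{claim}
\p\big(\NN(I)=J,\ e_s\ge c_1\big)\le\Big(\frac{Cd\eta^2}{sJ}\Big)^{sJ/8}.
\end{equation}
The right side is at most $e^{-sJ}$ when $sJ\ge C'(d\eta^2+x)$ with $C'$ large. Summing over these pairs $(s,J)$ proves the lemma.

To prove~\eqref{claim}, fix $S$ with $|S|=s$. If $Z'$ has at least $J-s$ singular values in $I$, take the first $J-s$ of them. Let $H_S$ be the matrix with the corresponding columns $Z_Sv_j'$, and put $\delta_S=1/\det(H_SH_S^*)$. Otherwise put $\delta_S=0$.

On $\{\NN(I)=J\}$ the first case occurs, by interlacing. Subtracting the midpoint of $I$ from $y_k$ and $y_j'$ in~\eqref{minor} shows that $\|H_S^*U_S\|_\op\le2\eta$. Hence $\det(U_SU_S^*)\le(2\eta)^{2s}\delta_S$.

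Given $Z'$, the entries of $H_S$ are independent Gaussian variables of variance one. So $\det(H_SH_S^*)$ is a product of $s$ squared distances, each of which is, given the previous rows, a noncentral $\chi^2$ with at least $J/2$ degrees of freedom. A noncentral $\chi^2$ is stochastically larger than a central one. For $1\le\alpha\le\nu/4$ we have
$$\E[(\chi^2_\nu)^{-\alpha}]=2^{-\alpha}\,\Gamma(\nu/2-\alpha)/\Gamma(\nu/2)\le(C/\nu)^\alpha .$$
With $\alpha=J/8$, this gives $\|\delta_S\|_{L^\alpha}\le(C/J)^s$. There are at most $(ed/s)^s$ sets $S$, so~\eqref{claim} follows from the inequalities of Minkowski and Markov.
\end{proof}

\subsection{The spectrum near the best rank}\label{secspacing}
Let $r^*$ minimize $L$. On $\Omega_0$, Lemma~\ref{size} gives $r^*\le C_2B/N$ for a numerical constant $C_2\ge64$. If $r^*<D$, then~\eqref{loss} gives $y_{r^*+1}\le2g_{r^*+1}$. So in all cases
\begin{equation}\label{admissible}
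y_{r^*+1}\le5\sqrt N\quad\text{on }\Omega_0 .
\end{equation}
Put $d_0=\max(1,\lceil C_2B/N\rceil)$. Let $d=d_0$ if $d_0\le D/8$, and $d=D$ otherwise. Then $d\le8d_0$, $\sigma_{d+1}(M)\le\sqrt N/8$, and $r^*\le d$ on $\Omega_0$.

Let $\Omega$ be the event on which $\Omega_0$ holds, $\zeta\le e^{\sqrt N}$ and, if $d<D$, $y_d\ge\sqrt N/2$. The first $d$ rows and last $N-d$ columns of $Z$ form a standard Gaussian matrix. Applying~\eqref{DS} to it, we find
$$\p(\Omega^c)\le Ce^{-\sqrt N}.$$

\begin{lemma}\label{spacing}
We have $\E[Q_d(r^*)\one_\Omega]\le C\log(2d)$.
\end{lemma}
\begin{proof}
We work on $\Omega$, write $r=r^*$ and assume $r\ge1$. The pairs with $y_k>\Lambda$ have $a_{kl}\le2$, so they contribute at most $4$ to $Q_d(r)$. Thus $Q_d(r)\le4+CQ$, where
$$Q=\sum_{k\le r<l,\ y_k\le\Lambda}\min\Big(1,\frac1{d(y_k-y_l)^2}\Big).$$
Fix $x\ge1$ and put $J_0=\lceil32(d+x)\rceil$. It suffices to show that $Q\le C(x+\log(2d))$ outside an event of probability $Ce^{-x}$.

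\smallskip\noindent{\it Step 1: the last retained vectors carry signal.}
We claim that, for a numerical constant $c_1>0$, we have $\|\Pi_du_r\|^2\ge c_1$ and
\begin{equation}\label{weight}
\sum_{r'<k\le r}\|\Pi_du_k\|^2\ge c_1(r-r')\qquad\text{whenever }r'<r\text{ and }y_{r'+1}\le\Lambda .
\end{equation}
This is clear if $d=D$. Otherwise $y_k\ge\sqrt N/2$ for $k\le r$, so $\|Mv_k\|\le y_k+\|G\|_\op\le6y_k$. Hence
$$\xi_k\le\|\Pi_du_k\|\,\|Mv_k\|+\sigma_{d+1}(M)\le y_k\big(6\|\Pi_du_k\|+1/4\big).$$
For any $r'<r$, the inequality $L(r)\le L(r')$ and~\eqref{loss} then give
$$\sum_{r'<k\le r}y_k^2\|\Pi_du_k\|\ge\frac1{24}\sum_{r'<k\le r}y_k^2 .$$
The case $r'=r-1$ is the first claim. The second follows from the Cauchy-Schwarz inequality, since these $y_k$ lie in $[\sqrt N/2,\Lambda]$.

\smallskip\noindent{\it Step 2: the pairs with $l\ge2d+J_0$.}
Take $S=\{1,\dots,d\}$. For $J_0\le J\le D-2d$, consider the $d\times J$ matrix with columns $Z_Sv_j'$, $d<j\le d+J$. Given $Z'$, it is a standard Gaussian matrix plus a fixed one. We restrict it to a subspace of dimension $J-d$ on which the fixed part vanishes, and apply~\eqref{DS}. Its smallest singular value is thus at least $\sqrt J/2$, except with probability $e^{-J/32}$. Outside an event of probability $Ce^{-x}$, we obtain for all these $J$
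$$\sum_{d<j\le d+J}\ip{Z_Sv_j'}{u_{r,S}}^2\ge c_1J/4 .$$
The weights $(y_r-y_j')^{-2}$ are nonincreasing in $j>d$. Interlacing, summation by parts and~\eqref{minor} give
$$\frac{c_1}4\sum_{l\ge2d+J_0}\frac1{(y_r-y_l)^2}\le\frac{c_1}4\sum_{j\ge d+J_0}\frac1{(y_r-y_j')^2}\le\sum_{j>d}\frac{\ip{Z_Sv_j'}{u_{r,S}}^2}{(y_r-y_j')^2}\le4 .$$
Since $r\le d$ and $y_k\ge y_r$, these pairs contribute at most $C$ to $Q$.

\smallskip\noindent{\it Step 3: the other pairs.}
There are at most $d(2d+J_0)$ of them, so those with $y_k-y_l>\sqrt{J_0}$ contribute at most $2$. Put $\eta_i=2^i/\sqrt d$, and let $i_0\le C\log(2d+x)$ be the first index with $\eta_{i_0}\ge\sqrt{J_0}$. The remaining contribution is at most $\sum_{i=0}^{i_0}4^{1-i}P_i$, where $P_i$ counts the pairs $k\le r<l$ with $y_k\le\Lambda$ and $y_k-y_l\le\eta_i$.

Choose an interval $I=[z\eta_i,(z+3)\eta_i]$, with $z\in\mathbb Z$, that contains $[y_r-\eta_i,y_r+\eta_i]$. If $P_i>0$, then~\eqref{weight} gives $w(I)\ge c_1$ and $P_i\le w(I)\NN(I)/c_1$.

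Each $y_k$ is a $1$-Lipschitz function of $G$. With probability at least $1-e^{-x}$, we therefore have $|y_k-\E[y_k]|\le\sqrt{2(d+x)}$ for all $k\le d$. On this event, the intervals $I$ belong to a deterministic family of at most $C(d+x)^3$ intervals. We apply Lemma~\ref{crowd} to each of them, with $x+3\log(d+x)$ in place of $x$. Outside an event of probability $Ce^{-x}$, we get
$$P_i\le C\big(4^i+x+\log(2d)\big)\quad\text{for all }i\le i_0 .$$
Summing over $i$ completes the proof.
\end{proof}

\subsection{Proof of Proposition~\ref{plug} and Theorem~\ref{known}}
Theorem~\ref{known} is the case $\hat\sigma=\sigma$ of the proposition. Write $\hat s=\hat\sigma^2$ and $\Delta=L(\hat r)-L(r^*)$. The constraint in~\eqref{crit} implies
$$L(\hat r)\le2\|Z-Z_{\hat r}\|^2+2\|G\|^2\le128\,\hat sND+2\|G\|^2 .$$
This settles the case $N<16$. For $N\ge16$, by the Cauchy-Schwarz inequality, it gives $\E[\Delta\one_{\Omega^c}]\le C(1+\delta)$. It also gives $\Delta\le Cnq$ on $\Omega\cap\{\hat s<1-c_0\}$.

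We now work on $\Omega\cap\{\hat s\ge1-c_0\}$. Since $c_0\le1/2$, the rank $r^*$ satisfies the constraint in~\eqref{crit}, by~\eqref{admissible}. We claim that
\begin{equation}\label{path}
\Delta\le C\sqrt{N\zeta}+4\,(-\varepsilon(r^*))_++C|\hat s-1|B .
\end{equation}

Suppose first that $\hat s>2$ and $\hat r<r^*$. From $\mathrm{Crit}(\hat r)\le\mathrm{Crit}(r^*)$ we get $\sum_{\hat r<k\le r^*}y_k^2\le2\hat s\,\df(r^*)$. By~\eqref{loss} and Lemma~\ref{ucb}(c),
$$\Delta\le\sum_{\hat r<k\le r^*}(2y_k^2+g_k^2)\le C\hat s\,r^*N\le C(\hat s-1)B .$$

In all other cases $y_{\hat r+1}\le\Lambda/2$, so Lemma~\ref{ucb} applies to both $\hat r$ and $r^*$. By~\eqref{loss}, the quantity $L(r)-\mathrm{Crit}(r)-2(1-\hat s)\df(r)-2\varepsilon(r)$ does not depend on $r$. Hence
$$\Delta\le2\big(\varepsilon(\hat r)-\varepsilon(r^*)\big)+2(1-\hat s)\big(\df(\hat r)-\df(r^*)\big).$$
Lemmas~\ref{size} and~\ref{ucb}(c) give $0\le\df(r)\le C_3L(r)$ for these two ranks, with a numerical constant $C_3\ge1$. The last term is thus at most $2C_3|\hat s-1|L(r^*)+2C_3c_0\Delta$. Choosing $c_0=1/(4C_3)$ and using Lemma~\ref{ucb}(a) proves~\eqref{path}.

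Let $c_2$ be a small numerical constant. If $B\le c_2N$, then Lemma~\ref{size} shows that $r^*=0$, and that either $\Delta=0$ or $\Delta\ge cN$. In the latter case $\sqrt{N\zeta}\le C\sqrt{\Delta\zeta}$. As $\varepsilon(0)=0$, the bound~\eqref{path} gives $\Delta\le C\zeta+C|\hat s-1|B$. The expectation of this is at most $C+C\delta B$.

If $B>c_2N$, then $t_d^2=dN\le CB$. We apply Lemma~\ref{ucb}(b) with $j=d$, and then Lemma~\ref{spacing}. The right side of~\eqref{path}, restricted to $\Omega$, has expectation at most $C\sqrt B\log(2d)+C\delta B$.

In both cases we conclude with $B\le C(R^*+1)$ and $\log(2d)\le C\ell^*$. \qed

\subsection{Proof of Theorem~\ref{main}}\label{secmain}
We bound the two deviations of $\hat s=\hat\sigma^2$.

Let $r$ attain the minimum in~\eqref{W}. Since $\|Y-X\widehat A_r\|\le\|Y-(XA)_r\|$, we have
$$\hat s-1\le\frac{\|E\|^2-nm+2\ip E{XA-(XA)_r}+b_r^2+K\Sk(r)^2}{nm-K\Sk(r)^2}.$$
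The $L^2$ norm of the numerator is at most $C_K(\sqrt{nm}+b_r^2+rN)$. Either the denominator is at least $nm/2$, or $\sqrt{nm}\le8KrN$. In both cases
\begin{equation}\label{up}
\|(\hat s-1)_+\|_{L^2}\le C_K(W+\sqrt{nm})/(nm).
\end{equation}

Now let $r_0$ attain $B$. Put $R=XA-(XA)_{r_0}$, and identify it with $M-M_{r_0}$. For any $r$, the matrix $X\widehat A_r-(XA)_{r_0}$ has rank at most $r+r_0$, and its columns lie in the range of $X$. Therefore
$$\|Y-X\widehat A_r\|^2\ge\|E+R\|^2-\|G+R\|_{(2,r+r_0)}^2 .$$
With $\kappa=\max_{r\le D}(\|G\|_{(2,r)}-\Sk(r))_+$, we have
$$\|G+R\|_{(2,r+r_0)}\le\Sk(r)+\kappa+\sqrt{r_0}\,\|G\|_\op+b_{r_0},$$
and $\E[\kappa^4]\le CD$ by Gaussian concentration. It follows that for all $r$
$$\|Y-X\widehat A_r\|^2\ge nm-\frac{K+1}2\,\Sk(r)^2-\mathcal U,$$
where
$$\mathcal U=\big|\|E\|^2-nm\big|+2|\ip ER|+C_K\big(\kappa^2+r_0\|G\|_\op^2+b_{r_0}^2\big)$$
satisfies $\|\mathcal U\|_{L^2}\le C_K(B+\sqrt{nm})$.

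Apply this to the rank attaining~\eqref{sighat}. If $K\Sk(r)^2\le nm/2$, then $1-\hat s\le2\,\mathcal U/(nm)$. Otherwise, $\hat s<1$ forces $\mathcal U\ge(K-1)\Sk(r)^2/2\ge c_Knm$, while $1-\hat s\le1$. Hence
\begin{equation}\label{down}
\|(1-\hat s)_+\|_{L^2}\le C_K(B+\sqrt{nm})/(nm).
\end{equation}

Since $B\le W$, the bounds~\eqref{up} and~\eqref{down} give $\delta\le C_K(W/(nm)+1/\sqrt{nm})$. By~\eqref{down} and Markov's inequality,
$$nq\,\p(\hat s<1-c_0)\le C_K\Big(\frac{B^2}{nm}+1\Big)\le C_K\Big(\frac{(R^*+1)W}{nm}+1\Big).$$
We insert these bounds in Proposition~\ref{plug} and use $R^*/\sqrt{nm}\le\sqrt{R^*}$. \qed

\subsection{Proof of Proposition~\ref{low}}\label{prooflow}
Take $\sigma=1$. Every matrix $M$ arises from some $A$, and $Y-PY$ acts only as an independent randomization. Under a prior on $M$ with posterior mean $\bar M$, we have
\begin{equation}\label{bayes}
\E[L(r)-L(0)\,|\,Y]=\|Z_r\|^2-2\ip{\bar M}{Z_r}.
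\end{equation}
For any deterministic rank $r_1$, the average of $L(\tilde r)-L(r_1)$ under the prior is a lower bound for $\sup_A\Reg(\tilde r)$.

\smallskip\noindent{\bf Part (i).}
Let $\epsilon=(nq)^{-1/2}$, and let $M$ have independent $N(0,1\pm\epsilon)$ entries. Then $Z$ has independent $N(0,2\pm\epsilon)$ entries, with joint density $p_\pm$, and~\eqref{bayes} equals $\mp\epsilon\|Z_r\|^2/(2\pm\epsilon)$. We compare with $r_1=D$ under $p_+$ and with $r_1=0$ under $p_-$. The sum of the two averages is at least
$$\frac\epsilon3\int\|z\|^2\min(p_+,p_-)\,dz .$$
The Kullback divergence between $p_+$ and $p_-$ is bounded, so $\int\min(p_+,p_-)\ge c$. For a small numerical $c'$, the set $\{\|z\|^2\le c'nq\}$ has $p_-$-probability at most $c/2$. The display is thus at least a constant times $\epsilon nq=\sqrt{nq}$.

\smallskip\noindent{\bf Part (ii).}
Let $\gamma$ be the standard Gaussian law on $n\times n$ matrices. For such a matrix $x$, put $s_k=\sigma_k(x)/(2\sqrt n)$. Let $J=\lfloor\sqrt{\log n}\rfloor$, so that $J^{CJ}=n^{o(1)}$. Let $T_a$ and $U_a$ be the Chebyshev polynomials of the two kinds. For coefficients $|\beta_j|\le1/j$, set
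$$h=\sum_{j=1}^J\beta_jT_{2j},\qquad\varphi(x)=\sum_kh(s_k).$$
We build a prior under which the log-density of the rescaled data with respect to $\gamma$ is close to $\varphi$ plus a constant. All estimates are uniform in $(\beta_j)$.

We call a function of $x$ {\it negligible} if, for some $c>0$ and all large $n$, its norm in $L^\alpha(\gamma)$ with $\alpha=n^c$ is at most $n^{-c}$. We use two facts.

First, if $\|\nabla\phi\|$ is negligible, then so is $\phi-\E_\gamma[\phi]$. This follows from the Gaussian inequality $\|\phi-\E_\gamma[\phi]\|_{L^\alpha}\le C\sqrt\alpha\,\|\nabla\phi\|_{L^\alpha}$, after decreasing $c$.

Second, the Kolmogorov distance between the empirical law of the $s_k$ and the density $\varrho(s)=\frac4\pi\sqrt{1-s^2}$ on $[0,1]$ is negligible. Indeed, the expected distribution function converges at rate $O(n^{-5/48})$, by~\cite{Bai}. Changing one row of $x$ moves the empirical one by at most $1/n$, so the bounded differences inequality controls its fluctuations. By~\eqref{DS}, for a polynomial $\phi$ of degree $O(J)$ with coefficients $n^{o(1)}$, it follows that
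\begin{equation}\label{lln}
\max_{r\le n}\Big|\frac1n\sum_{k\le r}\phi(s_k)-\int_{\cos\theta(r)}^1\phi\varrho\,\Big|\quad\text{is negligible}.
\end{equation}
Here $\theta(r)\in[0,\pi/2]$ is defined by $\int_{\cos\theta(r)}^1\varrho=r/n$.

\smallskip\noindent{\it Step 1: the prior.}
For $\rho\in[0,1]$, let $\mathcal P_\rho\phi(x)=\int\phi(\rho x+\sqrt{1-\rho^2}\,z)\,d\gamma(z)$. These operators contract every $L^\alpha(\gamma)$, and $\mathcal P_\rho\mathcal P_{\rho'}=\mathcal P_{\rho\rho'}$. From now on $\rho=1/\sqrt2$. Let $\rho_i=i/(2J)$ for $0\le i\le2J$. Lagrange interpolation gives numbers $\omega_i$ with $\sum_i|\omega_i|\le n^{o(1)}$ and $\sum_i\omega_i(\rho\rho_i)^a=1$ for $0\le a\le2J$. As $\varphi$ is a polynomial in $x$ of degree at most $2J$, its Hermite expansion shows that
$$\sum_i\omega_i\mathcal P_{\rho\rho_i}\varphi=\varphi .$$

Multiply $h$ by a fixed smooth even function with compact support, equal to $1$ on $[-2,2]$. Let $\bar\varphi$ be the corresponding spectral sum, and put $H=\sum_i\omega_i\mathcal P_{\rho_i}\bar\varphi$. The gradient of $\bar\varphi$ is bounded by $n^{o(1)}$ and is $n^{-1+o(1)}$-Lipschitz, because the eigenvalues of its Hessian are the divided differences~\eqref{list}. The same bounds hold for $H$. By~\eqref{DS}, $\|\nabla\bar\varphi-\nabla\varphi\|$ is negligible, and hence so is $\|\nabla\mathcal P_\rho H-\nabla\varphi\|$.

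We draw $M$ from the law proportional to $e^H\,d\gamma$. Then $x=Z/\sqrt2$ has density $f=\mathcal P_\rho e^H/\E_\gamma[e^H]$ with respect to $\gamma$, and
$$\nabla\log f=\rho\,\mathcal P_\rho(e^H\nabla H)/\mathcal P_\rho e^H .$$
Tilting a standard Gaussian law by the exponential of an $L_1$-Lipschitz function changes the mean of an $L_2$-Lipschitz function by at most $L_1L_2$. This follows from the logarithmic Sobolev and transportation inequalities~\cite{Ledoux}. So $\|\nabla\log f-\nabla\mathcal P_\rho H\|\le n^{-1+o(1)}$ everywhere, and
\begin{equation}\label{score}
\|\nabla\log f-\nabla\varphi\|\quad\text{is negligible}.
\end{equation}
As $\log f$ is $n^{o(1)}$-Lipschitz, we have $\|f\|_{L^2}\le\exp(n^{o(1)})$. By H\"older's inequality, a negligible function $\phi$ satisfies
$$\E_f|\phi|\le\|f\|_{L^2}^{2/\alpha}\|\phi\|_{L^\alpha}=o(1),$$
where $\E_f$ is the expectation under $f\,d\gamma$.

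\smallskip\noindent{\it Step 2: the Kullback divergence.}
Let $\tilde h=\sum_j\beta_jT_{2j}/(2j)$ and $\tilde\varphi=\sum_k\tilde h(s_k)$. Let $\mathcal L=\mathrm{div}\,\nabla-\ip x\nabla$ be the Ornstein-Uhlenbeck generator. By~\eqref{list},
$$\mathcal L\tilde\varphi=\frac1{4n}\Big(\sum_k\tilde h''(s_k)+\sum_{k<l}\Phi(s_k,s_l)\Big)-\sum_ks_k\tilde h'(s_k),$$
where $\Phi$ is the symmetric polynomial
$$\Phi(s,t)=\frac{\tilde h'(s)-\tilde h'(t)}{s-t}+\frac{\tilde h'(s)+\tilde h'(t)}{s+t}.$$
The classical identities
$$T_a'=aU_{a-1},\quad T_a=sU_{a-1}-U_{a-2},\quad\frac1\pi\int_{-1}^1\frac{U_{a-1}(s)-U_{a-1}(t)}{s-t}\sqrt{1-t^2}\,dt=U_{a-2}(s)$$
give
$$\frac14\int_0^1\Phi(s,t)\varrho(t)\,dt-s\tilde h'(s)=-h(s).$$
By~\eqref{lln}, the derivatives of $\mathcal L\tilde\varphi+\varphi$ with respect to the $s_k$ are negligible, uniformly in $k$. Hence so is the norm of its gradient in $x$. As $\E_\gamma[\mathcal L\tilde\varphi]=0$, we deduce from~\eqref{score} that $\log f-\E_\gamma[\log f]+\mathcal L\tilde\varphi$ is negligible.

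We have $\E_\gamma[\log f]\le0$. Integration by parts, \eqref{score} and~\eqref{lln} then yield
\begin{equation}\label{KL}
\begin{split}
\E_f[\log f]&\le\E_f\ip{\nabla\tilde\varphi}{\nabla\log f}+o(1)\\
&=\frac14\int_0^1\tilde h'h'\varrho+o(1)=\frac12\sum_jj\beta_j^2+o(1).
\end{split}
\end{equation}
In the last step we used that the $U_{2j-1}$ are orthonormal with respect to $\varrho$.

\smallskip\noindent{\it Step 3: the loss.}
Tweedie's formula gives $\bar M=Z/2+\nabla\log f(x)/\sqrt2$. So~\eqref{bayes} equals $-2\ip{\nabla\log f}{x_r}$, where $x_r$ is the truncation of $x$. Moreover $\ip{\nabla\varphi}{x_r}=\sum_{k\le r}s_kh'(s_k)$. By~\eqref{score} and~\eqref{lln}, for any deterministic $r_1$,
\begin{equation}\label{curve}
\E[L(\tilde r)-L(r_1)]=2n\,\E_f\big[\Gamma(\theta(r_1))-\Gamma(\theta(\tilde r))\big]+o(n),
\end{equation}
where $\Gamma(\theta)=\int_{\cos\theta}^1sh'(s)\varrho(s)\,ds$. We integrate by parts and use $|(s\varrho)'|\le C/\sqrt{1-s^2}$ together with $\sum_j\beta_j^2\le C$. This gives
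$$\Gamma(\theta)=-\frac2\pi\sin(2\theta)\,h(\cos\theta)+O(1).$$

\smallskip\noindent{\it Step 4: Fano's lemma.}
Choose at least $\sqrt J/4$ angles $\theta_i\in[\pi/6,\pi/3]$, at mutual distances at least $2/\sqrt J$. For the $i$-th prior, take $\beta_j=-\cos(2j\theta_i)/(2j)$. We use the estimate $\sum_{j\le J}\cos(jt)/j=\log\min(J,1/|t|)+O(1)$, valid for $|t|\le5\pi/3$. The corresponding function $\Gamma$ is
$$\Gamma_i(\theta)=\frac{\sin2\theta}{2\pi}\,\log\min\Big(J,\frac1{|\theta-\theta_i|}\Big)+O(1).$$
Let $r_1$ maximize $\Gamma_i(\theta(r))$. Since $\sin2\theta_i\ge\sqrt3/2>1/2$, the bracket in~\eqref{curve} is at least $c\log J$ whenever $|\theta(\tilde r)-\theta_i|\ge1/\sqrt J$, for $n$ large. It is always nonnegative.

By~\eqref{KL}, each law of $x$ has divergence at most $\frac18\log J+O(1)$ with respect to $\gamma$. The logarithm of the number of priors is at least $\frac12\log J-O(1)$. The events $\{|\theta(\tilde r)-\theta_i|<1/\sqrt J\}$ are disjoint. By Fano's lemma, for $n$ large, there is an $i$ such that the $i$-th event has probability at most $1/2$ under the $i$-th prior. For this prior, \eqref{curve} is at least $cn\log J\ge c'n\log\log n$. \qed

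\subsection{Proof of Proposition~\ref{lowvar}}
Put $\epsilon=d/m$. Let $\Sigma$ be the $m\times m$ diagonal matrix whose first $d$ entries are $2-\epsilon$ and whose other entries are $1$. We consider the two variances $\sigma_1^2=1$ and $\sigma_2^2=1-\epsilon$. In model $a\in\{1,2\}$, the columns of $A$ are independent $N(0,\Sigma-\sigma_a^2I)$. The law of $Y$ is the same in both models.

We have $\mathrm{Tr}(\Sigma-\sigma_a^2I)<2d\le4d\sigma_a^2$. So the constraint $\|A\|^2\le4dn\sigma_a^2$ fails with exponentially small probability. Since $L(r)\le(\|Y\|+\|A\|)^2$, this event contributes $o(1)$ to the averages below.

The posterior mean of $A$ is $(I-\sigma_a^2\Sigma^{-1})Y$. For $n\ge m$, the quantity~\eqref{bayes} is therefore
$$\Psi_a(r)=\sum_{k\le r}y_k^2\big(2\sigma_a^2\,u_k^*\Sigma^{-1}u_k-1\big).$$
Since $\sigma_1^2+\sigma_2^2=2-\epsilon$ and $u_k^*\Sigma^{-1}u_k\ge1/(2-\epsilon)$, we have $\Psi_1(r)+\Psi_2(r)\ge0$ for every $r$. As $YY^*/n\to\Sigma$, we also have
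$$\E[\Psi_2(d)]/n\to d\big(2(1-\epsilon)-(2-\epsilon)\big)=-d\epsilon .$$
We compare $\tilde r$ with the rank $0$ in the first model and with the rank $d$ in the second. The sum of the two average regrets is at least $-\E[\Psi_2(d)]=n(d^2/m+o(1))$. One of them is at least half of this, and $\sigma_a\le1$. \qed

\end{document}
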